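\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Wick}[1]{{:}\,#1\,{:}}
\newcommand{\WickC}[1]{{:}\,#1\,{:}_{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
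\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Invariant observables of the $O(N)$ model via the central limit theorem]{Large $N$ limit of invariant observables in the $O(N)$ linear $\sigma$-model via the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Zhu and Zhu found the joint large $N$ limit of the Wick renormalized invariant observables of the $O(N)$ linear $\sigma$-model on the two-dimensional torus. Their proof assumes a large mass, and rests on SPDE estimates and a hierarchy of Dyson--Schwinger equations. We give a short proof that uses neither tool. With a frequency cutoff in place, the theorem is the finite-dimensional central limit theorem followed by a Gaussian change of measure. Nelson's estimate then removes the cutoff uniformly in $N$. The proof works for every positive mass and gives convergence in H\"older--Besov spaces. The same estimates also yield a short proof, without graphs, of the $1/N$ expansion for the correlations of the quadratic observable.
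\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The $O(N)$ linear $\sigma$-model is the $\Phi^4$ model for a field with $N$ components, and it has served as a test case for large $N$ methods since \cite{Wil73,CJP74}. Fix a mass $\mm>0$. Let $C$ be the Green's function of $\mm-\Delta$ on $\mT^2=\mR^2/\mZ^2$, and let $\nu$ be the Gaussian free field with covariance $C$. The model is the probability measure
\begin{equation}\label{e:nu}
\dif\nu^N(\Phi)=\frac1{\cZ^N}\exp\Big(-\frac1{4N}\int_{\mT^2}\Wick{|\Phi|^4}\,\dif x\Big)\,\dif\nu^{\otimes N}(\Phi),
\qquad |\Phi|^2=\sum_{i=1}^N\Phi_i^2,
\end{equation}
where Wick ordering refers to $\nu^{\otimes N}$. Equivalently, $\nu^N$ is the unique invariant measure of the associated stochastic quantization equation \cite{SSZZ22}. We study the $O(N)$ invariant observables
\begin{equation}\label{e:obs}
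O^N_n=\frac1{N^{n/2}}\Wick{|\Phi|^{2n}},\qquad n\in\mN,\quad \Phi\sim\nu^N,
\end{equation}
whose construction is recalled in Section~\ref{sec:uni}.

The rigorous study of this model at large $N$ goes back to Kupiainen \cite{Kup80}, who proved that the $1/N$ expansion of the pressure is asymptotic; see \cite{BR82} for Borel summability. For large $\mm$, Shen, Smith, Zhu and Zhu \cite{SSZZ22} used stochastic quantization to show that the components of $\Phi$ converge to free fields, and computed the limits of the covariance of $O_1^N$ and the mean of $O_2^N$. Delgadino and Smith \cite{DS26} proved the convergence of the components for all masses, and in infinite volume. The joint limiting law of all the observables \eqref{e:obs} is the main theorem of Shen, Zhu and Zhu \cite[Theorem~1.1]{SZZ23}, again for large $\mm$. Our purpose is to give a short proof of that theorem.

Let $\cQ$ be the centered Gaussian field with covariance $G(x-y)$, where
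\begin{equation}\label{e:G}
C^2*G+G=2C^2,\qquad\text{that is,}\qquad \widehat G=\frac{2\widehat{C^2}}{1+\widehat{C^2}}.
\end{equation}
Fix $\rho\in C_c^\infty(\mR^2)$ with $\int\rho=1$, and put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and
\begin{equation}\label{e:ceps}
\cQ_\eps=\cQ*\rho_\eps,\qquad c_\eps=2\iint\rho_\eps(x)\rho_\eps(y)\,C^2(x-y)\,\dif x\,\dif y.
\end{equation}
We write $H_n(x;c)=c^{n/2}H_n(c^{-1/2}x)$ for the Hermite polynomial with variance $c$, and $\Wick{\cQ^n}$ for the usual Wick powers of $\cQ$.

\begin{theorem}\label{th:main}
Let $\mm>0$ and $\kappa>0$.
\begin{enumerate}
\item For each $n\in\mN$, the limit $\WickC{\cQ^n}:=\lim_{\eps\to0}H_n(\cQ_\eps;c_\eps)$ exists almost surely in $\bC^{-\kappa}$, and
\begin{equation}\label{e:QC}
\WickC{\cQ^n}=\sum_{l=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-2l)!\,l!\,2^l}\big(-C^2*G(0)\big)^l\,\Wick{\cQ^{n-2l}}.
\end{equation}
\item For all $r\in\mN$ and $n_1,\dots,n_r\in\mN$, as $N\to\infty$,
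\[
\big(O^N_{n_1},\dots,O^N_{n_r}\big)\ \longrightarrow\ \big(\WickC{\cQ^{n_1}},\dots,\WickC{\cQ^{n_r}}\big)
\]
in law in $(\bC^{-\kappa})^r$, and hence in $(H^{-\kappa})^r$.
\end{enumerate}
In particular, $O_1^N$ converges in law to $\cQ$, and $O_2^N$ converges in law to $\lim_{\eps\to0}(\cQ_\eps^2-c_\eps)$.
\end{theorem}

\begin{remark}\label{rem:const}
The constant $c_\eps$ is denoted by $2C_\eps^2(0)$ in \cite[Theorem~1.1]{SZZ23}. That symbol has to be read as in \eqref{e:ceps}, with $C$ squared before it is mollified. This is the reading under which \eqref{e:QC} holds, and \eqref{e:QC} is the limit identified in \cite[Section~4.2]{SZZ23}. Squaring $(C*\rho_\eps)(0)$ instead would in general change the constant by a term of order $\log(1/\eps)$.
\end{remark}

The proof in \cite{SZZ23} starts from energy estimates for a system of $N$ singular SPDEs, which is where the large mass is needed. It then derives a hierarchy of Dyson--Schwinger equations on the lattice, passes to the continuum, proves uniqueness for the limiting hierarchy, and solves it by a combinatorial computation.

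We work directly with the density \eqref{e:nu}. Cut off the frequencies above $2^L$. Every observable, including the interaction, is then a polynomial in the single field $q=N^{-1/2}\Wick{|\Phi|^2}$, and this polynomial tends to a Hermite polynomial as $N\to\infty$. Under the free field, $q$ is a normalized sum of i.i.d.\ vectors in a fixed finite-dimensional space, so it is asymptotically Gaussian. The density tends to a multiple of $\exp(-\frac14\int q^2)$. This weight changes the variance $v$ of each Fourier mode into $v/(1+v/2)$, which explains \eqref{e:G}. The variance in the Hermite polynomials is not affected by the weight, which explains the shift in \eqref{e:QC}. It remains to exchange the limits in $L$ and $N$. Nelson's argument allows this, because the cutoff interaction is bounded below by a multiple of $-L^2$ uniformly in $N$.

The ingredients have known sources. Proposition~\ref{pr:density} is the argument of Nelson \cite{Nel66} (see also \cite{Sim74}). The fact that it is uniform in $N$ is used by Delgadino and Smith \cite[Section~2.2]{DS26}, who combine it with Talagrand's inequality to treat the components of $\Phi$; we include a proof. Obtaining fluctuations by reweighting a central limit theorem is a classical method for mean field systems, see for instance \cite{BB90}. The recursion of Lemma~\ref{lem:poly} appears in \cite[Section~4.2]{SZZ23} as a formal motivation for \eqref{e:QC}, with $\Phi$ treated as if it were a free field. What we add is the observation that these ingredients together already prove the theorem.

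\medskip

The same estimates give the $1/N$ expansion of \cite[Theorem~1.2]{SZZ23}, again for every mass. Let
\[
f_k^N=\E_{\nu^N}\big[(O_1^N)^{\otimes k}\big]
\]
be the $k$-point function of $O_1^N$, viewed in the Hilbert tensor product $(H^{-\kappa})^{\otimes k}$. (In \cite{SZZ23} this function is introduced through a lattice approximation.)

\begin{theorem}\label{th:exp}
Let $\mm>0$ and $k\in\mN$. Put $\sigma=0$ if $k$ is even and $\sigma=1/2$ if $k$ is odd. There are distributions $F_n^k$, $n\ge0$, determined by $C$ and independent of $N$, such that for all $\kappa>0$ and $p\ge0$,
\[
\Big\|f_k^N-\sum_{n=0}^p\frac{F_n^k}{N^{n+\sigma}}\Big\|_{(H^{-\kappa})^{\otimes k}}\lesssim\frac1{N^{p+1+\sigma}}.
\]
\end{theorem}

For this result we iterate Dyson--Schwinger equations, as \cite{SZZ23} does. We keep the cutoff and allow every bound to lose a power of $L$, so that supremum norms suffice and no graph has to be estimated. The loss is repaired at the end, because the cutoff error is exponentially small in $L$. We do not consider the third result of \cite{SZZ23}, which concerns the stationary dynamics.

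\subsection*{Structure of the paper}
Section~\ref{sec:uni} shows that the observables and the density are close to their cutoff versions, uniformly in $N$. Section~\ref{sec:large} proves Theorem~\ref{th:main}. Section~\ref{sec:exp}, which is not needed for Theorem~\ref{th:main}, proves Theorem~\ref{th:exp}. The standard facts that we use are stated in Appendix~\ref{app}.

\subsection*{Notations}
The constants hidden in $\lesssim$ never depend on $N$ or on a cutoff. They may depend on $\mm$, $\rho$, and fixed exponents and degrees. We put $\la k\ra=(1+|k|^2)^{1/2}$, so that $\widehat C(k)=(\mm+4\pi^2|k|^2)^{-1}\lesssim\la k\ra^{-2}$. The space $\bC^\alpha$ is the closure of the smooth functions in $B^\alpha_{\infty,\infty}(\mT^2)$, and $H^\alpha=B^\alpha_{2,2}(\mT^2)$. For a random distribution $W$ we set $\|W\|_{p,\kappa}=(\E\|W\|_{\bC^{-\kappa}}^p)^{1/p}$. Throughout,
\[
t=N^{-1/2}\in(0,1].
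\]

For a polynomial $P$ on $\mR^N$ let $\cW_aP=e^{-a\Delta/2}P$, a finite sum. If $X$ is a vector of i.i.d.\ centered Gaussian variables of variance $a$, then $\Wick{P(X)}=(\cW_aP)(X)$. In one variable $\cW_ax^n=H_n(x;a)$, and $\cW_{a+b}=\cW_a\cW_b$ gives
\begin{equation}\label{e:shift}
H_n(x;a+b)=\sum_{l=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-2l)!\,l!\,2^l}(-b)^lH_{n-2l}(x;a).
\end{equation}
For a homogeneous polynomial $P=\sum_\alpha p_\alpha z^\alpha$ we put $\|P\|^2=\sum_\alpha\alpha!\,p_\alpha^2=P(\partial)P$.

\section{Uniform estimates}\label{sec:uni}

\subsection{Wick powers}
We begin with the usual construction of Wick powers, in a form that applies both to the free field and to $\cQ$. Consider centered stationary Gaussian fields whose covariance $\Gamma$ satisfies
\begin{equation}\label{e:log}
\widehat\Gamma(k)\lesssim_\delta\la k\ra^{-2+\delta}\qquad\text{for every }\delta>0.
\end{equation}
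This holds for $C$. By \eqref{e:conv} it holds for $C^2$, and therefore for $G$.

By a \emph{cutoff} we mean a rapidly decreasing function $\chi$ on $\mZ^2$ with $\chi(-k)=\overline{\chi(k)}$ and $|\chi|\le\|\rho\|_{L^1}$. We write $X^\chi$ for the field with Fourier coefficients $\chi\widehat X$, and $|\chi|_\delta=\sup_k\la k\ra^{-\delta}|\chi(k)|$.

\begin{lemma}\label{lem:wick}
Let $X=(X_1,\dots,X_N)$ have i.i.d.\ components satisfying \eqref{e:log}, and let $P$ be a homogeneous polynomial of degree $d\ge1$ on $\mR^N$. For every $\kappa>0$ there is $\delta=\delta(d,\kappa)>0$ such that, for all $p\ge1$ and all cutoffs $\chi,\chi'$,
\begin{equation}\label{e:wick}
\big\|\Wick{P(X^\chi)}-\Wick{P(X^{\chi'})}\big\|_{p,\kappa}\lesssim\|P\|\,|\chi-\chi'|_\delta,
\end{equation}
with a constant independent of $N$ and $P$. As $\chi\to1$ pointwise, $\Wick{P(X^\chi)}$ converges in the norms $\|\cdot\|_{p,\kappa}$ to a limit $\Wick{P(X)}$ that does not depend on the cutoffs. For $\chi=\widehat\rho(\eps\,\cdot)$ and $\eps\to0$, the convergence also holds almost surely in $\bC^{-\kappa}$.
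\end{lemma}

\begin{proof}
We may assume $\kappa<1$ and $p\ge8/\kappa$. Put $\delta=\kappa/(3d)$ and $A=\|P\|\,|\chi-\chi'|_\delta$, and let $W$ be the difference in \eqref{e:wick}. The field $W$ is stationary, and Wick's formula \eqref{e:wickcov} gives
\[
\E|\widehat W(k)|^2=\|P\|^2\sum_{k_1+\dots+k_d=k}\Big|\prod_{j}\chi(k_j)-\prod_j\chi'(k_j)\Big|^2\prod_j\widehat\Gamma(k_j).
\]
By telescoping, the difference of products is at most a constant times $|\chi-\chi'|_\delta\prod_j\la k_j\ra^\delta$. So \eqref{e:log} and \eqref{e:conv} give $\E|\widehat W(k)|^2\lesssim A^2\la k\ra^{-2+\kappa}$. The Littlewood--Paley blocks of $W$ thus satisfy $\E|\Delta_jW(x)|^2\lesssim A^22^{j\kappa}$. By \eqref{e:emb} and \eqref{e:hyper},
\[
\E\|W\|_{\bC^{-\kappa}}^p\lesssim\sum_{j\ge-1}2^{-3jp\kappa/4}\int_{\mT^2}\E|\Delta_jW(x)|^p\,\dif x\lesssim A^p.
\]

If $\chi\to1$ pointwise, then $|\chi-1|_\delta\to0$. Hence the limit exists and does not depend on the cutoffs, and \eqref{e:wick} extends to $\chi'=1$. Finally, $|\widehat\rho(\eps\,\cdot)-\widehat\rho(\eps'\,\cdot)|_\delta\lesssim|\eps-\eps'|^\delta$ for $\eps,\eps'\in[0,1]$. Kolmogorov's criterion with $p>1/\delta$ shows that the process $\eps\mapsto\Wick{P(X*\rho_\eps)}$, which is continuous on $(0,1]$, is almost surely continuous at $0$ as well.
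\end{proof}

\subsection{The observables}
Let $Z=(Z_1,\dots,Z_N)\sim\nu^{\otimes N}$. For $L\in\mN$ let $Z_L=(Z_{i,L})_i$ be its projection onto the frequencies $|k|\le2^L$. Let $C_L$ be the covariance of $Z_{i,L}$, and put $a_L=C_L(0)$. Then $|C_L|\le a_L\lesssim L$, and $a_L$ increases with $L$. Define
\[
O^N_{n,L}=t^n\,\Wick{|Z_L|^{2n}},\qquad O^N_{n,\infty}=t^n\,\Wick{|Z|^{2n}}.
\]
Since $\Delta|z|^{2j}=2j(N+2j-2)|z|^{2j-2}$ on $\mR^N$, we have
\[
\big\|t^n|z|^{2n}\big\|^2=N^{-n}\Delta^n|z|^{2n}=\prod_{j=1}^n2j\,\frac{N+2j-2}N\le(2n)!.
\]
Lemma~\ref{lem:wick} therefore gives, for some $\delta=\delta(n,\kappa)>0$ and all $p\ge1$,
\begin{equation}\label{e:O}
\|O^N_{n,L}\|_{p,\kappa}\lesssim1,\qquad
\|O^N_{n,L}-O^N_{n,L'}\|_{p,\kappa}\lesssim2^{-\delta L},\qquad L\le L'\le\infty.
\end{equation}
The observable $O_n^N$ in \eqref{e:obs} is the measurable function $O^N_{n,\infty}$ of the field, evaluated at a sample $\Phi$ of $\nu^N\ll\nu^{\otimes N}$.

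\begin{remark}\label{rem:def}
In \cite{SZZ23} one writes $\Phi=Y+Z$, with $Z$ a free field and $Y$ in $\bC^\beta$ for some $\beta>0$, and defines $\Wick{P(\Phi)}$ as $\sum_\alpha\frac1{\alpha!}(\partial^\alpha P)(Y)\,\Wick{Z^\alpha}$. This is the same object. Indeed, after mollification the equality is the polynomial identity $(\cW_aP)(y+z)=\sum_\alpha\frac1{\alpha!}\partial^\alpha P(y)\,\cW_az^\alpha$. Both sides converge almost surely as $\eps\to0$, by Lemma~\ref{lem:wick}, absolute continuity, and the continuity of the product $\bC^\beta\times\bC^{-\kappa}\to\bC^{-\kappa}$ for $\kappa<\beta$.
\end{remark}

At a finite cutoff, all the observables are polynomials in the first one,
\begin{equation}\label{e:q}
q^N_L:=O^N_{1,L}=\frac1{\sqrt N}\sum_{i=1}^N\big(Z_{i,L}^2-a_L\big).
\end{equation}

\begin{lemma}\label{lem:poly}
Define polynomials $P_n(q;a,t)$ by $P_0=1$, $P_1=q$ and
\begin{equation}\label{e:rec}
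P_{n+1}=(q-4nat)P_n-2n\big(1+2(n-1)t^2\big)a^2P_{n-1}.
\end{equation}
Then $O^N_{n,L}=P_n(q^N_L;a_L,t)$ for $L\in\mN$. Moreover, $P_n(q;a,0)=H_n(q;2a^2)$, and for $t\in[0,1]$,
\begin{equation}\label{e:lower}
P_2(q;a,t)=(q-2at)^2-(2+4t^2)a^2\ge-6a^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_n=\cW_a|z|^{2n}$. The operator $\cW_a$ commutes with derivatives and satisfies $\cW_a(z_iP)=(z_i-a\partial_i)\cW_aP$. Applying it to $|z|^2\,|z|^{2n}$, to $z\cdot\nabla|z|^{2n}$ and to $\Delta|z|^{2n}$, we get
\begin{gather*}
w_{n+1}=\big(|z|^2-Na-2a\,z\cdot\nabla+a^2\Delta\big)w_n,\\
z\cdot\nabla w_n=2nw_n+a\Delta w_n,\qquad \Delta w_n=2n(N+2n-2)w_{n-1}.
\end{gather*}
Hence $w_{n+1}=(|z|^2-Na-4na)w_n-2n(N+2n-2)a^2w_{n-1}$. After multiplication by $t^{n+1}$ this is \eqref{e:rec} with $q=t(|z|^2-Na)$. At $t=0$, \eqref{e:rec} is the Hermite recursion with variance $2a^2$. For $n=1$ it gives \eqref{e:lower}.
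\end{proof}

\subsection{The density}
For $L\in\mN\cup\{\infty\}$ put
\[
V^N_L=\frac14\int_{\mT^2}O^N_{2,L}\,\dif x,\qquad D^N_L=\frac{e^{-V^N_L}}{\E e^{-V^N_L}}.
\]
Thus $D^N_\infty$ is the density in \eqref{e:nu}.

\begin{proposition}\label{pr:density}
There is $\delta>0$ such that, for all $p\ge1$ and $L\in\mN\cup\{\infty\}$,
\[
\|D^N_L\|_{L^p(\bP)}\lesssim1,\qquad\|D^N_L-D^N_\infty\|_{L^p(\bP)}\lesssim2^{-\delta L}.
\]
\end{proposition}

\begin{proof}
We drop the superscript $N$. By \eqref{e:lower}, and by \eqref{e:O} with \eqref{e:hyper}, there are $K,\delta>0$ independent of $N$ such that, for $j\in\mN$, $j\le L\le\infty$ and $s\ge2$,
\begin{equation}\label{e:V}
V_j\ge-\tfrac32a_j^2\ge1-Kj^2,\qquad\|V_L-V_j\|_{L^s(\bP)}\le Ks^22^{-\delta j}.
\end{equation}
Let $j\ge2$. The event $\{V_L<-Kj^2\}$ is empty if $L\le j$, and it forces $|V_L-V_j|\ge1$ if $L>j$. By Markov's inequality with $s=j^2$, its probability is at most $(Kj^42^{-\delta j})^{j^2}$. Therefore
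\[
\E e^{-pV_L}\le e^{4pK}+\sum_{j\ge2}e^{pK(j+1)^2}\big(Kj^42^{-\delta j}\big)^{j^2}.
\]
The right side does not depend on $N$ or $L$. It is finite because the $j$-th term is $2^{-\delta j^3+O(j^2\log j)}$.

Now $|e^{-x}-e^{-y}|\le|x-y|(e^{-x}+e^{-y})$, so \eqref{e:V} and H\"older's inequality give $\|e^{-V_L}-e^{-V_\infty}\|_{L^p(\bP)}\lesssim2^{-\delta L}$. Since $\E V_L=0$, Jensen's inequality gives $\E e^{-V_L}\ge1$. Both bounds follow.
\end{proof}

\section{Large $N$ limits of observables}\label{sec:large}

Fix $\kappa>0$ and $n_1,\dots,n_r\in\mN$, and write $\bO^N_L=(O^N_{n_1,L},\dots,O^N_{n_r,L})$.

\subsection{The limit at a fixed cutoff}
For $L\in\mN$ define $G_L$ and a cutoff $\chi_L$ by
\begin{equation}\label{e:GL}
\widehat{G_L}=\frac{2\widehat{C_L^2}}{1+\widehat{C_L^2}},\qquad\chi_L=\big(\widehat{G_L}/\widehat G\,\big)^{1/2}.
\end{equation}
Since $\widehat{C_L^2}=\widehat{C_L}*\widehat{C_L}$ increases to $\widehat{C^2}>0$, the functions $\chi_L$ are finitely supported, take values in $[0,1]$, and tend to $1$ pointwise. The field $\cQ^{\chi_L}$ has covariance $G_L$. Put
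\[
\bH_L=\big(H_{n_1}(\cQ^{\chi_L};2a_L^2),\dots,H_{n_r}(\cQ^{\chi_L};2a_L^2)\big).
\]

\begin{proposition}\label{pr:clt}
For $L\in\mN$ and every bounded continuous function $F$ on $(\bC^{-\kappa})^r$,
\[
\lim_{N\to\infty}\E\big[F(\bO^N_L)D^N_L\big]=\E F(\bH_L).
\]
\end{proposition}

\begin{proof}
Let $\cT$ be the finite-dimensional space of real trigonometric polynomials with frequencies $|k|\le2^{L+1}$. The summands in \eqref{e:q} are i.i.d.\ centered elements of $\cT$ with covariance $2C_L^2(x-y)$. By the central limit theorem, $(q^N_L,t)$ converges in law to $(X,0)$, where $X\in\cT$ is centered Gaussian with that covariance. The function
\[
\Psi_F(q,t)=F\big(P_{n_1}(q;a_L,t),\dots,P_{n_r}(q;a_L,t)\big)\exp\Big(-\frac14\int_{\mT^2}P_2(q;a_L,t)\,\dif x\Big)
\]
is continuous on $\cT\times[0,1]$, and it is bounded by \eqref{e:lower}. So Lemma~\ref{lem:poly} gives
\[
\E\big[F(\bO^N_L)D^N_L\big]=\frac{\E\Psi_F(q^N_L,t)}{\E\Psi_1(q^N_L,t)}
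\ \longrightarrow\
\frac{\E\big[F\big((H_{n_i}(X;2a_L^2))_{i\le r}\big)\,e^{-\frac14\int X^2}\big]}{\E\, e^{-\frac14\int X^2}}.
\]
In the real orthonormal Fourier basis of $\cT$, the coordinates of $X$ are independent with variances $2\widehat{C_L^2}(k)$, and $\int X^2$ is the sum of their squares. Weighting the normal law of variance $v\ge0$ by $e^{-x^2/4}$ gives the normal law of variance $v/(1+v/2)$. By \eqref{e:GL}, the weighted law of $X$ is the law of $\cQ^{\chi_L}$.
\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{e:G} we have $2\widehat{C^2}-\widehat G=\widehat{C^2}\,\widehat G$. This function is summable by \eqref{e:log}, and its sum is $b:=C^2*G(0)$.

(1) By dominated convergence,
\[
c_\eps-\E\cQ_\eps(0)^2=\sum_k|\widehat\rho(\eps k)|^2\,\widehat{C^2}(k)\,\widehat G(k)\ \longrightarrow\ b.
\]
By \eqref{e:shift}, $H_n(\cQ_\eps;c_\eps)$ is therefore a linear combination of the Wick powers $\Wick{\cQ_\eps^{n-2l}}$ whose coefficients converge to those in \eqref{e:QC}. These Wick powers converge almost surely by Lemma~\ref{lem:wick}, which proves (1).

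(2) In the same way, by monotone convergence,
\[
2a_L^2-G_L(0)=\sum_k\widehat{C_L^2}(k)\,\widehat{G_L}(k)\ \longrightarrow\ b.
\]
So \eqref{e:shift} and Lemma~\ref{lem:wick} show that $\bH_L$ converges in $L^1(\bP;(\bC^{-\kappa})^r)$ to $\bH:=(\WickC{\cQ^{n_1}},\dots,\WickC{\cQ^{n_r}})$.

Let $F$ be bounded and Lipschitz on $(\bC^{-\kappa})^r$. By \eqref{e:O}, Proposition~\ref{pr:density} and the Cauchy--Schwarz inequality, there is $\delta>0$ such that
\[
\sup_N\Big|\E\big[F(\bO^N_\infty)D^N_\infty\big]-\E\big[F(\bO^N_L)D^N_L\big]\Big|\lesssim2^{-\delta L}.
\]
The first expectation is $\E_{\nu^N}F(O^N_{n_1},\dots,O^N_{n_r})$. Hence Proposition~\ref{pr:clt} gives, for every $L$,
\[
\limsup_{N\to\infty}\big|\E_{\nu^N}F(O^N_{n_1},\dots,O^N_{n_r})-\E F(\bH)\big|\lesssim2^{-\delta L}+\big|\E F(\bH_L)-\E F(\bH)\big|.
\]
The right side tends to $0$ as $L\to\infty$. This proves convergence in law in $(\bC^{-\kappa})^r$. Since $\kappa$ is arbitrary and $\bC^{-\kappa/2}\subset H^{-\kappa}$, convergence in law also holds in $(H^{-\kappa})^r$.
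\end{proof}

\section{$1/N$ expansion of the $k$-point functions}\label{sec:exp}

\subsection{Expansion at a fixed cutoff}
Fix $L\in\mN$. In this subsection we write $Z_i$, $C$, $G$, $a$, $q$, $V$ for $Z_{i,L}$, $C_L$, $G_L$, $a_L$, $q^N_L$, $V^N_L$, and $\la F\ra=\E[FD^N_L]$. Integration by parts does not close on the correlations of $q$, but it does close on those of
\[
M(x,y)=t\sum_{i=1}^N\big(Z_i(x)Z_i(y)-C(x-y)\big),\qquad\text{for which }M(x,x)=q(x).
\]
Put $S_j=\la M(x_1,y_1)\cdots M(x_j,y_j)\ra$, a continuous function on $(\mT^2)^{2j}$, with $S_0=1$ and $S_{-1}=0$. Since $\E M(x,y)^2\le2a^2$, Proposition~\ref{pr:density} and \eqref{e:hyper} give
\begin{equation}\label{e:apriori}
\|S_j\|_\infty\lesssim L^j.
\end{equation}

\begin{lemma}\label{lem:fixed}
There are continuous functions $S_{j,n}$, $j,n\ge0$, which are determined by $C_L$, are independent of $N$, and vanish when $j+n$ is odd, with the following property. For all $j,p\ge0$ there is $K=K(j,p)$ such that
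\[
\Big\|S_j-\sum_{n<p}t^nS_{j,n}\Big\|_\infty\lesssim L^Kt^p.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Integration by parts.}
Fix $j\ge1$, and put $(x,y)=(x_1,y_1)$ and $F=\prod_{l=2}^jM(x_l,y_l)$. Let $\partial_{i,x}$ be the derivative with respect to $Z_i$ in the direction $C(x-\cdot)$, and let $\cD=t\sum_iZ_i(y)\,\partial_{i,x}$. Gaussian integration by parts reads $\E[Z_i(x)\Psi]=\E[\partial_{i,x}\Psi]$. Taking $\Psi=Z_i(y)Fe^{-V}$ and summing over $i$, we obtain
\[
\la M(x,y)F\ra=\la\cD F\ra-\la F\,\cD V\ra.
\]
From $t^2\sum_iZ_i(y)Z_i(v)=C(y-v)+tM(y,v)$ and $V=\frac14\int(q^2-4atq-2a^2)$ we get
\begin{align}
\cD M(u,v)&=C(x-u)\big[C(y-v)+tM(y,v)\big]+C(x-v)\big[C(y-u)+tM(y,u)\big],\label{e:DM}\\
\cD V&=\int\big(q(z)-2at\big)\,C(x-z)\big[C(y-z)+tM(y,z)\big]\,\dif z.\notag
\end{align}
Therefore
\begin{equation}\label{e:DS}
\begin{aligned}
&\la M(x,y)F\ra+\int C(x-z)C(y-z)\,\la q(z)F\ra\,\dif z\\
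&\qquad=\la\cD F\ra+t\int C(x-z)\,\big\la\big[2aC(y-z)-q(z)M(y,z)+2atM(y,z)\big]F\big\ra\,\dif z.
\end{aligned}
\end{equation}

\textbf{Step 2. Solving for $S_j$.}
The left side of \eqref{e:DS} is $(1+UR)S_j$. Here $R$ restricts the first pair of variables to the diagonal, and $Uh(x,y)=\int C(x-z)C(y-z)h(z)\,\dif z$. The operator $RU$ is convolution with $C^2$, so $(1+RU)^{-1}h=h-\frac12G*h$ by \eqref{e:GL}. Since $|C|\le a$ and $|G|\le G(0)\le2a^2$, the operator
\[
(1+UR)^{-1}=1-U(1+RU)^{-1}R
\]
has norm $\lesssim L^4$ for the supremum norm. We apply it to \eqref{e:DS}, expand $\cD F$ by the Leibniz rule and \eqref{e:DM}, and count the factors $M$ in each term. This gives
\begin{equation}\label{e:S}
S_j=A_jS_{j-2}+t\big(B_jS_{j-1}+B_j'S_{j+1}\big)+t^2B_j''S_j,\qquad j\ge1,
\end{equation}
where the linear operators $A_j,B_j,B_j',B_j''$ are determined by $C_L$, are independent of $N$, and have norms $\lesssim L^6$.

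\textbf{Step 3. Iteration.}
Put $S_{0,n}=\mathbf 1_{n=0}$, put $S_{j,n}=0$ if an index is negative, and for $j\ge1$ define
\[
S_{j,n}=A_jS_{j-2,n}+B_jS_{j-1,n-1}+B_j'S_{j+1,n-1}+B_j''S_{j,n-2}
\]
by induction on $n$ and, for fixed $n$, on $j$. Every term preserves the parity of $j+n$, so $S_{j,n}=0$ when $j+n$ is odd. By \eqref{e:S}, the remainders $E_{j,p}=S_j-\sum_{n<p}t^nS_{j,n}$ satisfy
\[
E_{j,p}=A_jE_{j-2,p}+t\big(B_jE_{j-1,p-1}+B_j'E_{j+1,p-1}\big)+t^2B_j''E_{j,p-2}.
\]
For $p\le0$ the bound $\|E_{j,p}\|_\infty\lesssim L^Kt^p$ follows from \eqref{e:apriori}. For $p\ge1$ we have $E_{-1,p}=E_{0,p}=0$. The bound now follows by induction on $p$ and, for fixed $p$, on $j$.
\end{proof}

\subsection{Removing the cutoff}
The next elementary lemma removes the powers of $L$. It also shows that the coefficients converge, so we never need to check that their divergences cancel.

\begin{lemma}\label{lem:soft}
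Let $u^N$, $u^N_L$ and $c_{n,L}$ be elements of a Banach space. Suppose that there are $\delta>0$ and exponents $K_p$ such that, for all $N,L\in\mN$ and $p\ge0$,
\[
\|u^N-u^N_L\|\lesssim2^{-\delta L},\qquad\Big\|u^N_L-\sum_{n<p}t^nc_{n,L}\Big\|\lesssim L^{K_p}t^p.
\]
Then $c_n=\lim_{L\to\infty}c_{n,L}$ exists for every $n$, and $\|u^N-\sum_{n<p}t^nc_n\|\lesssim t^p$ for every $p$.
\end{lemma}

\begin{proof}
Put $d_{n,L}=c_{n,L+1}-c_{n,L}$. We show by induction on $n$ that $d_{n,L}$ decays exponentially in $L$. Suppose that $\|d_{j,L}\|\lesssim2^{-\theta L}$ for all $j<n$, with some $\theta\in(0,\delta]$. Comparing the expansions of $u^N_L$ and $u^N_{L+1}$ with $p=n+1$, we get
\[
t^n\|d_{n,L}\|\lesssim2^{-\theta L}+L^{K_{n+1}}t^{n+1}\qquad\text{for every }N.
\]
The vector $d_{n,L}$ does not depend on $N$, so we may take $N=\lceil2^{2\theta L/(n+1)}\rceil$. This gives $\|d_{n,L}\|\lesssim2^{-\theta L/(n+2)}$ and completes the induction.

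Hence the limits $c_n$ exist. Given $p$, there is $\theta\in(0,\delta]$ with $\|c_{n,L}-c_n\|\lesssim2^{-\theta L}$ for all $n\le p$. Therefore
\[
\Big\|u^N-\sum_{n<p}t^nc_n\Big\|\lesssim t^p\|c_p\|+2^{-\theta L}+L^{K_{p+1}}t^{p+1}\qquad\text{for every }L.
\]
Take the least $L\ge1$ with $2^{-\theta L}\le t^p$. Then $L\lesssim\log(N+1)$, so the right side is $\lesssim t^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
We apply Lemma~\ref{lem:soft} in $(H^{-\kappa})^{\otimes k}$ with
\[
u^N=f_k^N=\E\big[(O^N_{1,\infty})^{\otimes k}D^N_\infty\big],\qquad u^N_L=\E\big[(q^N_L)^{\otimes k}D^N_L\big].
\]
The first hypothesis follows from \eqref{e:O}, Proposition~\ref{pr:density} and H\"older's inequality, since $\|g_1\otimes\dots\otimes g_k\|=\prod_i\|g_i\|_{H^{-\kappa}}$. The function $u^N_L$ is the restriction of $S_k$ to $x_1=y_1,\dots,x_k=y_k$, and the supremum norm controls the norm of $(H^{-\kappa})^{\otimes k}$. So Lemma~\ref{lem:fixed} gives the second hypothesis, with $c_{n,L}$ the restriction of $S_{k,n}$.

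The limits $c_n$ are determined by $C$, do not depend on $\kappa$, and vanish when $k+n$ is odd. The theorem follows with $F_n^k=c_{2n+2\sigma}$, if we use Lemma~\ref{lem:soft} with $2p+2+2\sigma$ in place of $p$.
\end{proof}

\appendix

\section{Standard facts}\label{app}

\subsection*{Gaussian variables}
Let $(X_i,X_i')$, $i=1,\dots,N$, be i.i.d.\ centered Gaussian pairs, and let $P$ be homogeneous of degree $d$. Wick's formula \cite[Chapter~3]{Jan97} gives
\begin{equation}\label{e:wickcov}
\E\big[\Wick{P(X)}\ \Wick{P(X')}\big]=\|P\|^2\,\big(\E X_1X_1'\big)^d.
\end{equation}
If $W$ is a real random variable in the Wiener chaos of order $d$, then hypercontractivity \cite[Chapter~5]{Jan97} gives
\begin{equation}\label{e:hyper}
\|W\|_{L^s(\bP)}\le(s-1)^{d/2}\|W\|_{L^2(\bP)},\qquad s\ge2.
\end{equation}

\subsection*{Besov spaces}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\mT^2$. For $1\le p<\infty$, the Besov embedding \cite[Lemma~A.2]{GIP15} states that
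\begin{equation}\label{e:emb}
\|u\|_{\bC^{\alpha-2/p}}^p\lesssim\|u\|_{B^\alpha_{p,p}}^p=\sum_{j\ge-1}2^{jp\alpha}\|\Delta_ju\|_{L^p}^p.
\end{equation}

\subsection*{Convolutions}
If $\delta>0$ and $d\delta<2$, then
\begin{equation}\label{e:conv}
\sum_{k_1+\dots+k_d=k}\ \prod_{j=1}^d\la k_j\ra^{-2+\delta}\lesssim\la k\ra^{-2+d\delta},\qquad k\in\mZ^2.
\end{equation}
This follows by induction from the bound $\sum_l\la l\ra^{-2+\alpha}\la k-l\ra^{-2+\beta}\lesssim\la k\ra^{-2+\alpha+\beta}$, valid for $\alpha,\beta>0$ with $\alpha+\beta<2$. To check that bound, sum separately over $|l|\le|k|/2$, over $|k-l|\le|k|/2$, and over the remaining $l$, for which $\la k-l\ra\gtrsim\la l\ra\gtrsim\la k\ra$.

\end{document}
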